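\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]

\renewcommand*{\bar}{\overline}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\biggl(\begin{matrix}#3\\ #4\end{matrix}\;\Big|\;#5\biggr)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Well-Poised Transformations and Matrices of Trace Zero]{Well-Poised Transformations over Finite Fields and Matrices of Trace Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of McCarthy's finite field analogues of Whipple's transformations for well-poised ${}_4F_3(-1)$ and ${}_5F_4(1)$ series. One change of variables turns a well-poised function into a sum over $2\times2$ matrices of trace zero, and both transformations are obtained by solving the trace equation. Only textbook properties of Gauss and Jacobi sums are used. We also show that odd characteristic, which the original proof assumes tacitly, is necessary, and we give the correction term in characteristic two.
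\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{sec_intro}

The purpose of this paper is to prove the two main transformations of McCarthy \cite{Mc} directly from the definitions. They have been applied to eigenvalues of a Siegel modular form \cite{MP} and to truncated hypergeometric series \cite{DFLST}.

A classical hypergeometric series is well-poised if its upper parameters are $a,b,c,\dotsc$ and its lower parameters are $1+a-b,1+a-c,\dotsc$. Kummer summed the well-poised ${}_2F_1(-1)$, and Dixon the well-poised ${}_3F_2(1)$. Whipple \cite{W} transformed the well-poised ${}_4F_3(-1)$ into a ${}_3F_2(1)$ and, under a termination condition, the well-poised ${}_5F_4(1)$ into a ${}_4F_3(1)$.

Let $q$ be an odd prime power; even $q$ is treated in Section \ref{sec_cr}. By a character we mean a character of $\F^*$. Every character, including the trivial one $\eps$, is given the value $0$ at $0$. We write $\bar\chi$ for $\chi^{-1}$ and $\alpha\beta(x)$ for $\alpha(x)\beta(x)$. Fix a non-trivial additive character $\theta$ of $\F$ and put $g(\chi)=\sum_x\chi(x)\theta(x)$.

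\begin{defi}[{\cite[Definition 1.4]{Mc}}]\label{def_F}
For characters $A_i$, $B_j$ and $z\in\F$, set
\[
\hyp{n}{n-1}{A_1,\dotsc,A_n}{B_2,\dotsc,B_n}{z}
=\frac1{q-1}\sum_{\chi} g(\bar\chi)\,\chi\bigl((-1)^nz\bigr)
\prod_{i=1}^n\frac{g(A_i\chi)}{g(A_i)}\prod_{j=2}^n\frac{g(\bar{B_j\chi})}{g(\bar{B_j})}.
\]
\end{defi}

\noindent In \cite{Mc} this function carries a star. We abbreviate its well-poised values by
\[
W(A,A_2,\dotsc,A_n)=\hyp{n}{n-1}{A,\ A_2,\dotsc,A_n}{A\bar{A_2},\dotsc,A\bar{A_n}}{(-1)^{n-1}}.
\]
The analogues of Whipple's two transformations read as follows.

\begin{theorem}[{McCarthy \cite[Theorem 1.5]{Mc}}]\label{thm_4}
If $A$ is not a square, then $W(A,B,C,D)=0$. If $A$ is a square, $A\neq\eps$, $B\neq\eps$, $B^2\neq A$ and $CD\neq A$, then
\[
W(A,B,C,D)=\frac{g(\bar A)\,g(\bar ACD)}{g(\bar AC)\,g(\bar AD)}
\sum_{R^2=A}\hyp32{R\bar B,\ C,\ D}{R,\ A\bar B}{1}.
\]
\end{theorem}

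\begin{theorem}[{McCarthy \cite[Theorem 1.6]{Mc}}]\label{thm_5}
If $A$ is not a square, then $W(A,B,C,D,E)=0$. If $A$ is a square, $A\neq\eps$, $B\neq\eps$, and none of $B^2$, $CD$, $CE$, $DE$, $CDE$ equals $A$, then
\begin{multline*}
W(A,B,C,D,E)\\
=\frac{g(\bar A)\,g(\bar ACD)\,g(\bar ACE)\,g(\bar ADE)}{g(\bar AC)\,g(\bar AD)\,g(\bar AE)\,g(\bar ACDE)}
\sum_{R^2=A}\hyp43{R\bar B,\ C,\ D,\ E}{R,\ \bar ACDE,\ A\bar B}{1}\\
+\frac{q\,g(\bar ACD)\,g(\bar ACE)\,g(\bar ADE)}{g(C)\,g(D)\,g(E)\,g(\bar AC)\,g(\bar AD)\,g(\bar AE)}\,W(A,B).
\end{multline*}
\end{theorem}

We deduce both from one formula, which holds in every order and with no condition on the characters. For $r\in\F^n$ and $t\in(\F^*)^n$ put
\[
M_i=\begin{pmatrix}r_i&-t_i\\1&0\end{pmatrix},\qquad M=M_n\dotsm M_2M_1.
\]

\begin{theorem}\label{thm_trace}
Let $A=A_1,A_2,\dotsc,A_n$ be characters, and put $N=g(A)\prod_{i=2}^n g(A_i)g(\bar AA_i)$. Then
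\begin{equation}\label{eq_trace}
N\cdot W(A_1,\dotsc,A_n)=\sum_{R^2=A}R(-1)\sum_{\substack{r,\,t\\ \tr M=0}}\ \prod_{i=1}^n\bar RA_i(t_i)\,\theta(r_i).
\end{equation}
\end{theorem}

\noindent The outer sum is empty when $A$ is not a square. This gives the first assertions of Theorems \ref{thm_4} and \ref{thm_5}, and more generally the following.

\begin{cor}[{\cite[Corollary 1.8]{Mc}}]
If $A$ is not a square, then $W(A,A_2,\dotsc,A_n)=0$.
\end{cor}

Section \ref{sec_rel} compares our argument with earlier work, and Section \ref{sec_prelim} collects the facts about character sums that we need. The three theorems are proved in Section \ref{sec_proofs}. Section \ref{sec_cr} discusses Dixon's formula and characteristic two.

\section{Relationships with Earlier Work}\label{sec_rel}

The only earlier proof of Theorems \ref{thm_4} and \ref{thm_5} known to us is McCarthy's, which follows Whipple's method. It makes four uses of Helversen-Pasotto's analogue \cite{HP} of Barnes' first lemma. That identity first yields an analogue of Kummer's formula and a recursion in the order \cite[Theorem 1.7]{Mc}. The recursion is then applied three times, giving in turn a Dixon formula with six cases, an extension of Theorem \ref{thm_4} to $CD=A$, and Theorem \ref{thm_5}. Each step sums the preceding formula over one of its parameters, so exceptional values of that parameter have to be carried along.

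The proof below uses neither Helversen-Pasotto's identity, nor the recursion, nor Dixon's formula, and Theorem \ref{thm_5} does not depend on Theorem \ref{thm_4}. No exceptional characters need separate treatment. The argument also explains the two features that Whipple's formulas lack. The sum over $R$ comes from the two eigenvalues $\pm\lambda$ of $M$, and the term $W(A,B)$ comes from the vanishing of one matrix entry.

Several ingredients are known. The expansion \eqref{eq_katz} is Katz's form of a hypergeometric sum \cite[\S8.2]{Ka}. Proposition \ref{prop_H}, and the passage from ${}_3F_2$ to ${}_4F_3$ in \eqref{eq_euler}, are instances of the Euler-type representations developed by Greene \cite[\S3]{G} and Otsubo \cite[\S3.1]{O}. Those two papers also prove analogues of the formulas of Kummer and Dixon, and square roots of a character arise there from counting square roots in the field, as they do here. The substitution \eqref{eq_miura} is the classical Miura map from the Volterra lattice to the Toda lattice; see \cite[(6.6)]{S}. Inverting it by means of eigenvectors of a transfer matrix is a standard device in that subject. The entries of $M$ are Euler's continuants, and Conley and Ovsienko \cite{CO} studied the equation $\tr M=0$ when all $t_i=1$. What we add is the application of this substitution to well-poised sums.

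\section{Preliminaries}\label{sec_prelim}

Apart from orthogonality of characters, we use only the following standard facts; see \cite[Chapters 1 and 2]{BEW}. They are stated for the convention $\eps(0)=0$, under which $g(\eps)=-1$. For $\alpha\neq\eps$ and every $k\in\F$, including $k=0$,
\begin{equation}\label{eq_gauss}
g(\alpha)g(\bar\alpha)=\alpha(-1)\,q,\qquad \sum_t\alpha(t)\theta(kt)=\bar\alpha(k)\,g(\alpha).
\end{equation}
The Jacobi sum $J(\alpha,\beta)=\sum_s\alpha(s)\beta(1-s)$ satisfies
\begin{equation}\label{eq_jac}
J(\alpha,\beta)=\frac{g(\alpha)g(\beta)}{g(\alpha\beta)}\qquad\text{if }\alpha\beta\neq\eps.
\end{equation}
The substitution $s\mapsto s/(s-1)$ gives $J(\alpha,\beta)=\alpha(-1)J(\alpha,\bar{\alpha\beta})$. For $\beta\neq\eps$ this equals $\alpha(-1)g(\alpha)g(\bar{\alpha\beta})/g(\bar\beta)$ by \eqref{eq_jac}. Hence, for all $\alpha$ and $\chi$,
\begin{equation}\label{eq_shift}
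J(\alpha\chi,\beta)=J(\alpha,\beta)\,\chi(-1)\,\frac{g(\alpha\chi)}{g(\alpha)}\,\frac{g(\bar{\alpha\beta\chi})}{g(\bar{\alpha\beta})}\qquad\text{if }\beta\neq\eps.
\end{equation}

Next we write the ${}_3F_2$ of Theorem \ref{thm_4} as an exponential sum. Suppose that $A\neq\eps$, $B^2\neq A$ and $R^2=A$, so that $R$ and $\bar RB$ are non-trivial. For $k,x,y\in\F$ put
\[
\Phi_R(k,x,y)=\kappa_R\,B(k)\,\bar R(x)\,R\bar B(y),\qquad
\kappa_R=\frac{R(-1)\,g(R)\,g(\bar RB)}{g(A)\,g(B)\,g(\bar AB)}.
\]
Note that $\Phi_R$ is unchanged when its three arguments are multiplied by the same element of $\F^*$.

\begin{prop}\label{prop_H}
Suppose also that $B\neq\eps$. For $z\in\F^*$, the sum
\[
H_R(z)=\sum_{x,y,u,v\in\F}\Phi_R(xy-zuv,x,y)\,\bar RC(u)\,\bar RD(v)\,\theta(x+y+u+v)
\]
is given by
\[
H_R(z)=g(\bar A)\,g(C)\,g(D)\,R(z)\;\hyp32{R\bar B,\ C,\ D}{R,\ A\bar B}{z}.
\]
\end{prop}

\begin{proof}
Only terms with $xyuv\neq0$ contribute. With $w=zuv/(xy)$ we have
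\[
\Phi_R(xy-zuv,x,y)=\kappa_R\,B(1-w)\,\bar RB(x)\,R(y).
\]
By orthogonality, $B(1-w)=\frac1{q-1}\sum_\chi J(\bar{R\chi},B)\,R\chi(w)$. The four variables now separate, and
\[
H_R(z)=\frac{\kappa_R\,R(z)}{q-1}\sum_\chi J(\bar{R\chi},B)\,g(\bar AB\bar\chi)\,g(\bar\chi)\,g(C\chi)\,g(D\chi)\,\chi(z).
\]
By \eqref{eq_shift}, this is $\kappa_RJ(\bar R,B)g(\bar AB)g(C)g(D)R(z)$ times the stated ${}_3F_2$. Finally, \eqref{eq_gauss} and \eqref{eq_jac} give $\kappa_RJ(\bar R,B)g(\bar AB)=q/g(A)=g(\bar A)$, since $A(-1)=1$.
\end{proof}

\section{Proofs}\label{sec_proofs}

We begin with Theorem \ref{thm_trace}. We then solve the equation $\tr M=0$ for $r_1$, and specialize to $n=4$ and $n=5$.

\begin{proof}[Proof of Theorem \ref{thm_trace}]
By definition, $NW=\frac1{q-1}\sum_\chi\chi(-1)\prod_{i=1}^n g(A_i\chi)g(\bar AA_i\bar\chi)$. Expanding the Gauss sums and summing over $\chi$ gives
\begin{equation}\label{eq_katz}
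NW=\sum_{\substack{x,\,y\in(\F^*)^n\\ x_1\dotsm x_n+y_1\dotsm y_n=0}}\bar A(y_1\dotsm y_n)\prod_{i=1}^nA_i(x_iy_i)\,\theta(x_i+y_i).
\end{equation}
Consider the triples $(r,t,\ell)$ for which $\tr M=0$ and $\ell\subset\F^2$ is an eigenline of $M$. Give such a triple the weight $\bar A(\lambda)\prod_iA_i(t_i)\theta(r_i)$, where $\lambda$ is the eigenvalue on $\ell$. We show that both sides of \eqref{eq_trace} equal the total weight.

Put $\ell_1=\ell$ and $\ell_{i+1}=M_i\ell_i$, so that $\ell_{n+1}=\ell_1$. Call the triple \emph{good} if no $\ell_i$ is spanned by $\binom01$. In that case no $\ell_i$ is spanned by $\binom10$ either, because $M_i$ is invertible and $M_i\binom01=\binom{-t_i}0$. So $\ell_i$ is spanned by $\binom{y_i}1$ for a unique $y_i\in\F^*$, and $y_{n+1}=y_1$. With $x_i=t_i/y_i$ we have $M_i\binom{y_i}1=y_i\binom{r_i-x_i}1$. Therefore
\begin{equation}\label{eq_miura}
t_i=x_iy_i,\qquad r_i=x_i+y_{i+1},
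\end{equation}
and $\lambda=y_1\dotsm y_n$. Conversely, for any $x,y\in(\F^*)^n$, the matrix $M$ defined by \eqref{eq_miura} has the eigenvector $\binom{y_1}1$ with eigenvalue $\lambda=y_1\dotsm y_n$. Since $\det M=t_1\dotsm t_n$, its trace is
\[
\lambda+\lambda^{-1}\det M=y_1\dotsm y_n+x_1\dotsm x_n.
\]
The good triples are thus in bijection with the terms of \eqref{eq_katz}, and their total weight is $NW$.

For a triple that is not good, let $j$ be the least index for which $\ell_j$ is spanned by $\binom01$. The restriction of $M_j$ to $\ell_j$ does not involve $r_j$. So replacing $r_j$ by any element of $\F$ leaves the lines $\ell_i$, the eigenvalue $\lambda$ and $\det M$ unchanged, and hence also $\tr M$. As $\sum_{r_j}\theta(r_j)=0$, these triples have total weight zero.

On the other hand, fix $(r,t)$ with $\tr M=0$ and put $w=-t_1\dotsm t_n$. Since $q$ is odd, the characteristic polynomial $X^2-w$ of $M$ has no repeated root. The eigenlines therefore correspond to the $\lambda\in\F^*$ with $\lambda^2=w$. By orthogonality,
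\[
\sum_{\lambda^2=w}\bar A(\lambda)=\frac1{q-1}\sum_R\bar R(w)\sum_\lambda R^2\bar A(\lambda)=\sum_{R^2=A}\bar R(w).
\]
So the total weight is also the right side of \eqref{eq_trace}.
\end{proof}

For $n\geq2$ write
\[
M_n\dotsm M_2=\begin{pmatrix}K&-t_2V\\ U&-t_2L\end{pmatrix},
\]
where $K,U,V,L$ are polynomials in $r_2,\dotsc,r_n,t_3,\dotsc,t_n$. Multiplying by $M_1$ gives the first of the following identities, and taking determinants gives the second:
\begin{equation}\label{eq_det}
\tr M=r_1K-t_1U-t_2V,\qquad KL=UV-t_3\dotsm t_n.
\end{equation}

\begin{cor}\label{cor_S}
If $A\neq\eps$ and $B^2\neq A$, then
\[
W(A,B,A_3,\dotsc,A_n)\prod_{i=3}^ng(A_i)\,g(\bar AA_i)=\sum_{R^2=A}S_R,
\]
where
\[
S_R=\sum_{\substack{r_2,\dotsc,r_n\in\F\\ t_3,\dotsc,t_n\in\F^*}}\Phi_R(K,U,V)\,\theta(r_2+\dotsb+r_n)\prod_{i=3}^n\bar RA_i(t_i).
\]
\end{cor}

\begin{proof}
We carry out the sums over $r_1,t_1,t_2$ in \eqref{eq_trace}. If $K=0$, then $r_1$ is unconstrained and its sum vanishes, as does $\Phi_R(K,U,V)$. Otherwise $r_1=(t_1U+t_2V)/K$, and \eqref{eq_gauss} gives
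\[
R(-1)\sum_{t_1,t_2}R(t_1)\,\bar RB(t_2)\,\theta\Bigl(\frac{t_1U+t_2V}K\Bigr)=g(A)\,g(B)\,g(\bar AB)\,\Phi_R(K,U,V).\qedhere
\]
\end{proof}

\noindent For $n=2$ we have $(K,U,V)=(r_2,1,1)$, and the corollary is the analogue of Kummer's formula:
\begin{equation}\label{eq_kummer}
W(A,B)=\sum_{R^2=A}\kappa_R\,g(B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_4}]
Take $n=4$ and $(A_3,A_4)=(C,D)$. Then
\[
L=r_3,\qquad U=r_2r_3-t_3,\qquad V=r_3r_4-t_4,\qquad K=r_2r_3r_4-r_2t_4-r_4t_3.
\]
If $r_3=0$, then scaling $(t_3,t_4)$ by $\mu\in\F^*$ scales $(K,U,V)$ by $\mu$, and so multiplies the summand of $S_R$ by $\bar ACD(\mu)$. Since $CD\neq A$, these terms sum to zero. For $r_3\neq0$ substitute
\[
t_3=r_3u,\qquad t_4=r_3v,\qquad r_2=x+u,\qquad r_4=y+v.
\]
Then $(K,U,V)=r_3\,(xy-uv,x,y)$, and summing over $r_3$ gives $S_R=g(\bar ACD)\,H_R(1)$. The theorem follows from Proposition \ref{prop_H} and Corollary \ref{cor_S}.
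\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_5}]
Since $W$ is symmetric in $C,D,E$, we may take $n=5$ and $(A_3,A_4,A_5)=(C,E,D)$. Then
\begin{gather*}
L=r_3r_4-t_4,\qquad U=r_2L-r_4t_3,\qquad V=r_5L-r_3t_5,\\
K=r_2r_5L-r_4r_5t_3-r_2r_3t_5+t_3t_5.
\end{gather*}
The terms with $r_3r_4=0$ sum to zero as before. If $r_3=0$, scale $(t_3,t_4)$ and use $CE\neq A$. If $r_4=0\neq r_3$, scale $(t_4,t_5)$ and use $DE\neq A$. In the remaining terms put $t_4=r_3r_4z$, so that $L=r_3r_4(1-z)$. Write $S_R=S_R'+S_R''$, according as $z\neq1$ or $z=1$.

For $z\neq1$ substitute
\[
t_3=r_3(1-z)u,\qquad t_5=r_4(1-z)v,\qquad r_2=x+u,\qquad r_5=y+v.
\]
Then $U=Lx$ and $V=Ly$, and \eqref{eq_det} gives $K=L(xy-zuv)$. Summing over $r_3$ and $r_4$, we obtain
\[
S_R'=g(\bar ACE)\,g(\bar ADE)\sum_{z\neq0,1}\bar RE(z)\,\bar ACD(1-z)\,H_R(z).
\]
Applying \eqref{eq_shift} to each term in Definition \ref{def_F}, as we may since $CD\neq A$, gives
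\begin{multline}\label{eq_euler}
\sum_zE(z)\,\bar ACD(1-z)\;\hyp32{R\bar B,\ C,\ D}{R,\ A\bar B}{z}\\
=J(E,\bar ACD)\;\hyp43{R\bar B,\ C,\ D,\ E}{R,\ \bar ACDE,\ A\bar B}{1}.
\end{multline}
Put $G=g(\bar ACD)g(\bar ACE)g(\bar ADE)$. By Proposition \ref{prop_H}, and by \eqref{eq_jac} with $CDE\neq A$,
\begin{equation}\label{eq_first}
S_R'=\frac{G\,g(\bar A)\,g(C)\,g(D)\,g(E)}{g(\bar ACDE)}\;\hyp43{R\bar B,\ C,\ D,\ E}{R,\ \bar ACDE,\ A\bar B}{1}.
\end{equation}

For $z=1$ substitute $t_3=r_3u$ and $t_5=r_4v$. Then $(K,U,V)=-r_3r_4\,(r_2v+r_5u-uv,u,v)$, so
\[
S_R''=g(\bar ACE)\,g(\bar ADE)\sum_{u,v\in\F^*}\bar RC(u)\,\bar RD(v)\sum_{r_2,r_5}\Phi_R(r_2v+r_5u-uv,u,v)\,\theta(r_2+r_5).
\]
For $h\in\F$, the translation $(r_2,r_5)\mapsto(r_2+hu,r_5-hv)$ multiplies the inner summand by $\theta(h(u-v))$. Hence the inner sum vanishes unless $u=v$, and in that case it is
\[
\kappa_R\sum_{r_2,r_5}B(r_2+r_5-u)\,\theta(r_2+r_5)=q\,\kappa_R\,g(B)\,\theta(u).
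\]
Summing over $u$ gives $S_R''=q\,G\,\kappa_R\,g(B)$, so $\sum_{R^2=A}S_R''=q\,G\,W(A,B)$ by \eqref{eq_kummer}. Inserting this and \eqref{eq_first} into Corollary \ref{cor_S} gives the two terms of the theorem.
\end{proof}

\section{Concluding Remarks}\label{sec_cr}

Although Dixon's formula was not needed, it is the case $n=3$ of Corollary \ref{cor_S}. There $(K,U,V)=(r_2r_3-t_3,r_2,r_3)$, and the substitution $t_3=r_2r_3z$ gives
\[
W(A,B,C)=\frac{g(\bar ABC)}{g(\bar AC)}\sum_{R^2=A}\kappa_R\,J(\bar RC,B)\qquad(A\neq\eps,\ B^2\neq A).
\]

The arXiv version of \cite{Mc} introduces $q$ simply as a prime power. Its proofs require $q$ to be odd, since they use that $\sum_\chi\chi(-1)=0$ and that a square character has two square roots. The restriction cannot be removed. Take $q=4$, let $\theta(x)=(-1)^{\operatorname{Tr}x}$, and let $A=B=C=D=E=\omega$ have order $3$. The hypotheses on the characters in Theorems \ref{thm_4} and \ref{thm_5} hold, with $R=\bar\omega$ the only square root of $A$. Using $g(\eps)=-1$ and $g(\omega)=g(\bar\omega)=2$ in the three-term sums of Definition \ref{def_F}, one finds
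\[
W(A,B)=-2,\qquad W(A,B,C,D)=-6,\qquad W(A,B,C,D,E)=10.
\]
The ${}_3F_2$ and ${}_4F_3$ on the right of the two theorems equal $1/2$ and $-3/4$. The right sides are therefore $2$ and $14$, and both identities fail.

Our proof shows how to correct them, since the parity of $q$ was used only to count eigenlines. For even $q$, an invertible matrix of trace zero has exactly one eigenline unless it is scalar, in which case it has $q+1$. So the right side of \eqref{eq_trace} must be increased by $qY$, where $R$ is the unique square root of $A$ and
\[
Y=\sum_{\substack{r,\,t\\ M\text{ scalar}}}\ \prod_{i=1}^n\bar RA_i(t_i)\,\theta(r_i).
\]
For $n=2$ the matrix $M$ is scalar exactly when $r_1=r_2=0$ and $t_1=t_2$. Then $Y=0$ for $B\neq\eps$, so \eqref{eq_kummer} is unaffected; compare \cite[\S4.2]{O}. Consequently Theorems \ref{thm_4} and \ref{thm_5} hold for even $q$ once $qY/N$, formed with $n=4$ and $n=5$ respectively, is added to their right sides.

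\end{document}
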